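\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Hik}{\mathrm{H}}
\newcommand{\Ht}{\widetilde H}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sqt}[1]{s_{(#1)}(q,t)}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\tdinv}{tdinv}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\maxdinv}{maxdinv}
\DeclareMathOperator{\ret}{ret}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ides}{ides}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\row}{row}
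\DeclareMathOperator{\col}{col}
\DeclareMathOperator*{\Res}{Res}

\title{Schur Function Expansions in the Rational Shuffle Theorem\\ beyond $m=3$ and $n=3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Qiu and Remmel found the Schur expansion of the symmetric function $\Q_{m,n}(1)$ of the Rational Shuffle Theorem for $n=3$, and conjectured a recursion for $m=3$. For arbitrary $m$ and $n$, we give a positive parking function formula for the coefficient of $s_\lambda$ whenever $\lambda$ has at most two rows or at most two columns. The underlying rule holds for all LLT polynomials. Together with a theorem of Blasiak, our method gives a positive rule for every $\lambda$ when $m=4$. For $m\equiv0,\pm1\pmod n$, and so for $\nabla e_n$, we write every Schur coefficient as a sum of generalized $q,t$-Catalan numbers over standard tableaux. We also obtain cancellation-free expansions in $(q,t)$-Schur functions for $n=4$ and $m=3$, and prove the coefficient symmetries conjectured by Qiu and Remmel.
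\end{abstract}

\section{Introduction}

Haiman \cite{Hai} showed that $\nabla e_n$ is the bigraded Frobenius characteristic of the diagonal harmonics. The Shuffle Theorem \cite{HHLRU,CM} expands it in fundamental quasi-symmetric functions. It is the case $m=n+1$ of the Extended Rational Shuffle Theorem, conjectured in \cite{GN,BGLX} and proved by Mellit \cite{Mel}:
\begin{equation}\label{RST}
\Q_{m,n}(1)=\Hik_{m,n}[X;q,t]:=\sum_{\pi\in\mathcal P_{m,n}}[\ret(\pi)]_{1/t}\,t^{\area(\pi)}q^{\dinv(\pi)}F_{\ides(\pi)}[X].
\end{equation}
Here $m,n$ are any positive integers and $\mathcal P_{m,n}$ is the set of $(m,n)$-parking functions. We study the coefficient $[s_\lambda]_{m,n}$ of $s_\lambda$ in \eqref{RST}, which vanishes unless $\lambda_1\le m$.

Leven \cite{Lev} computed these coefficients for coprime $m,n$ with $\min(m,n)=2$. Qiu and Remmel \cite{QR} wrote each $[s_\lambda]_{m,3}$ as a sum of polynomials $\sqt{u,v}=(qt)^v[u-v+1]_{q,t}$, where $[k]_{q,t}=(q^k-t^k)/(q-t)$; see also Kaliszewski and Karmakar \cite{KK} for the coprime case. Hook shapes $\lambda$ are treated in \cite{GN,ALW,QR}. Further information comes from LLT polynomials, since $\Hik_{m,n}$ is a positive combination of LLT polynomials of at most $m$ shapes. Positive Schur expansion rules are known for two shapes \cite{CL}, for three shapes \cite{Bla}, and for special families such as those of \cite{Rob,HNY,Tom}. These cover $m\le3$.

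Section 2 collects the background. In Section 3 we introduce a sliding algorithm on tableaux and prove our main result.

\begin{theorem}\label{thm:main}
Let $m,n\ge1$ and $\lambda\vdash n$.
\begin{enumerate}[(a)]
\item If $\lambda$ has at most two rows or at most two columns, then
\[
[s_\lambda]_{m,n}=\sum_{\pi\in\mathcal P^\lambda_{m,n}}[\ret(\pi)]_{1/t}\,t^{\area(\pi)}q^{\dinv(\pi)},
\]
where $\mathcal P^\lambda_{m,n}\subseteq\mathcal P_{m,n}$ is the explicit set of Definition \ref{def:highest}.
\item If $m\le4$, then $[s_\lambda]_{m,n}$ is given for every $\lambda$ by the positive tableau formula \eqref{four}.
\end{enumerate}
\end{theorem}

In Section 4 we treat all shapes $\lambda$ at once. Let $C(a_2,\dots,a_n)$ be the generalized $q,t$-Catalan number of Gorsky, Hawkes, Schilling and Rainbolt \cite{GHSR}, recalled in \eqref{Cdef}. We view $C$ as the linear map sending $z_2^{a_2}\cdots z_n^{a_n}$ to $C(a_2,\dots,a_n)$, and put $Z=z_2\cdots z_n$.

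\begin{theorem}\label{thm:des}
Let $n\ge2$ and $k\ge1$. In each of the following cases, set
\[
g=Z^{k-1}\cdot
\begin{cases}
1 & \text{if } m=kn+1,\\
1/z_n & \text{if } m=kn-1,\\
(1+z_2+\dots+z_n)/z_n & \text{if } m=kn,\\
z_2+z_3 & \text{if } (m,n)=(4k+2,4).
\end{cases}
\]
Then for every $\lambda\vdash n$,
\begin{equation}\label{desformula}
[s_\lambda]_{m,n}=\sum_{T\in\SYT(\lambda)}C\Big(g\prod_{i\in\Des(T)}z_{i+1}\Big).
\end{equation}
In particular, $\langle\nabla e_n,s_\lambda\rangle=\sum_{T\in\SYT(\lambda)}C(d_T)$, where $d_T\in\{0,1\}^{n-1}$ is the indicator vector of $\Des(T)$.
\end{theorem}

For example, $\langle\nabla e_4,s_{22}\rangle=C(0,1,0)+C(1,0,1)=\sqt2+\sqt4+\sqt{2,1}$. For hooks, and hence for $n=3$, formula \eqref{desformula} amounts to the hook formula of \cite{GN}. At $q=t=1$, the formula for $\nabla e_n$ is the ribbon expansion studied by Novelli and Thibon \cite{NT}. For $n=4$ every residue of $m$ is covered, and Corollary \ref{cor:four} turns \eqref{desformula} into a cancellation-free sum of $(q,t)$-Schur functions. This is the analogue for $n=4$ of the main formulas of \cite{QR}.

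In Section 5 we settle the conjectures of \cite{QR} on Schur coefficients. Put
\[
\Gamma_{N,r}=\sum\sqt{u,v},\qquad\text{summed over } u\ge v\ge0 \text{ with } N-r\le u+2v\le N\le 2u+v .
\]

\begin{theorem}\label{thm:three}
\leavevmode
\begin{enumerate}[(a)]
\item If $\lambda\vdash n$, $\lambda\subseteq(m^k)$ and $0<n<km$, then $[s_\lambda]_{m,n}=[s_{\lambda^\vee}]_{m,km-n}$, where $\lambda^\vee=(m-\lambda_k,\dots,m-\lambda_1)$.
\item If $\lambda=3^c2^a1^b\vdash n$ and $r=\min(a,b)$, then
\[
[s_\lambda]_{3,n}=
\begin{cases}
\Gamma_{a+b-1,r} & \text{if } 3\nmid n,\\
\Gamma_{a+b,r}+\Gamma_{a+b-1,r}+\Gamma_{a+b-2,r} & \text{if } 3\mid n.
\end{cases}
\]
\end{enumerate}
\end{theorem}

We do not obtain a positive rule for all $m$, $n$ and $\lambda$. In particular, Theorem \ref{thm:des} is not such a rule, since generalized Catalan numbers can have negative coefficients.

\section{Background}

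\subsection{Combinatorial side}

An $(m,n)$-parking function $\pi$ is an $(m,n)$-Dyck path $P$ whose north steps carry the cars $1,\dots,n$, increasing up each column. The north step starting at $(x,y)$ has rank $my-nx+\lfloor x\gcd(m,n)/m\rfloor$. As in \cite{QR},
\begin{align*}
\ides(\pi)&=\{i:\rank(i)<\rank(i+1)\},\\
\tdinv(\pi)&=\#\{i<j:\rank(i)<\rank(j)<\rank(i)+m\},\\
\dinv(\pi)&=\tdinv(\pi)+\pdinv(P)-\maxdinv(P),
\end{align*}
where $\maxdinv(P)$ is the largest value of $\tdinv$ on $P$. About $\area$, $\pdinv$ and $\ret$ we need only that they depend on $P$ alone. Set
\[
v(P)=[\ret(P)]_{1/t}\,t^{\area(P)}q^{\pdinv(P)}.
\]

Let $\nu=(\nu^1,\dots,\nu^r)$ be a tuple of skew shapes in French notation. The content $c(u)$ of a cell $u$ is its column index minus its row index. A cell $u\in\nu^i$ \emph{attacks} $w\in\nu^j$ if $c(w)=c(u)$ and $i<j$, or if $c(w)=c(u)+1$ and $i>j$. A \emph{tableau} $T$ on $\nu$ is a semistandard filling of each shape. An \emph{inversion} is a pair in which $u$ attacks $w$ and $T(u)>T(w)$. The LLT polynomial
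\[
G_\nu[X;q]=\sum_Tq^{\inv(T)}x^T
\]
is symmetric \cite{HHL}. Read cells by increasing content, breaking ties by the index of the shape. Standardizing equal entries in this order preserves $\inv$. Thus $G_\nu=\sum_Sq^{\inv(S)}F_{D(S)}$ over standard $S$, where $D(S)$ consists of those $i$ that are read after $i+1$.

The ranks in one column of a path $P$ are congruent modulo $m$, and different columns have different residues. Order the columns by residue, and give a north step of rank $r$ the content $\lfloor r/m\rfloor$. Replacing each column by a row with the same contents gives a tuple $\row(P)$. Using a one-column shape instead gives a tuple $\col(P)$. In both, $u$ attacks $w$ exactly when $0<\rank(w)-\rank(u)<m$. The number of attacking pairs is $\maxdinv(P)$, as one sees by placing the cars in order of rank.

For $T$ on $\row(P)$, let $\pi(T)$ be its standardization. For $T$ on $\col(P)$, let $\pi(T)$ be its standardization followed by $i\mapsto n+1-i$. Both are parking functions on $P$, and
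\begin{equation}\label{dinvinv}
\dinv(\pi(T))=
\begin{cases}
\pdinv(P)-\inv(T)&\text{on }\row(P),\\
\pdinv(P)-\maxdinv(P)+\inv(T)&\text{on }\col(P).
\end{cases}
\end{equation}
For standard $S$, the set $\ides(\pi(S))$ is the complement of $D(S)$ in the first case and $\{n-i:i\in D(S)\}$ in the second. On symmetric functions these two operations act as $\omega$ and as the identity. This gives the familiar expansions (cf.\ \cite{HHLRU})
\begin{equation}\label{HLLT}
\Hik_{m,n}=\sum_Pv(P)\,\omega G_{\row(P)}[X;q^{-1}]=\sum_Pv(P)\,q^{-\maxdinv(P)}G_{\col(P)}[X;q].
\end{equation}

The next result is used only for Theorem \ref{thm:main}(b).

\begin{theorem}[Blasiak \cite{Bla}]\label{thm:bla}
If $\nu$ has at most three shapes, then $\langle G_\nu,s_\lambda\rangle=\sum_{S\in\mathcal B(\nu,\lambda)}q^{\inv'(S)}$. Here $\mathcal B(\nu,\lambda)$ is the explicit set of restricted square strict tableaux of shape $\lambda$ attached to $\nu$ in \cite{Bla}, and $\inv'$ is the inversion statistic defined there.
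\end{theorem}

\subsection{Algebraic side}

Let $M=(1-q)(1-t)$. We take $\Q_{1,a}=D_a$ to be the Garsia--Haiman--Tesler operator, normalized so that $D_a(1)=e_a$. The modified Macdonald polynomials satisfy $D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu$, where $B_\mu$ is the sum of the weights $q^{i-1}t^{j-1}$ of the cells $(i,j)$ of $\mu$. By \cite{BGLX},
\begin{equation}\label{split}
\Q_{m,n}=\pm M^{-1}[\Q_{a,b},\Q_{c,d}]
\end{equation}
for any decomposition $(m,n)=(a,b)+(c,d)$ into nonnegative primitive vectors with $|ad-bc|=\gcd(m,n)$.

We need not track signs. At $q=t=1$, the function $\Hik_{m,n}$ is a positive combination of products $e_\mu$, including the one given by the lowest path, whose $m$ column lengths differ by at most $1$. Hence
\begin{equation}\label{sign}
[s_\lambda]_{m,n}\big|_{q=t=1}>0\quad\text{whenever }\lambda_1\le m,
\end{equation}
and this determines every overall sign below.

Let $\zeta(y)=\frac{(1-y)(1-qty)}{(1-qy)(1-ty)}$. For a standard Young tableau $U$ with $n$ cells, let $z_i$ be the weight of the cell containing $i$, so that $z_1=1$. Define
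\[
\wt(U)=\prod_{i=2}^n\frac1{(1-1/z_i)(1-qtz_{i-1}/z_i)}\prod_{i<j}\zeta(z_i/z_j),
\]
omitting all vanishing binomial factors from numerator and denominator. Following \cite{GHSR}, where $C$ is called $F$,
\begin{equation}\label{Cdef}
C(a_2,\dots,a_n)=\sum_U\wt(U)\,z_2^{a_2}\cdots z_n^{a_n}.
\end{equation}
If all $a_i\ge0$, this is a polynomial whose value at $q=t=1$ is the number of subdiagrams of $(a_2+\dots+a_n,\dots,a_{n-1}+a_n,a_n)$.

We use the following properties of Negut's operators \cite{Neg1,Neg2}. See \cite{BHMPS1} for (i), \cite{Neg2,GN} for (ii) and (iii), and \cite[Section 4]{BHMPS2} for (iv). For a composition $\alpha$ of $n$, let $S(\alpha)\subseteq\{1,\dots,n-1\}$ be its set of proper partial sums.

\begin{theorem}[Negut]\label{thm:negut}
There are operators $D_\beta$ and $E_\beta$, indexed by integer sequences, with $D_{(a)}=\Q_{1,a}$ and $E_{(a)}=\Q_{a,1}$, such that the following hold.
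\begin{enumerate}[(i)]
\item For $\beta\in\Z^m$, $\lambda_1\le m$ and $\delta=(m-1,\dots,1,0)$,
\[
\langle D_\beta(1),s_\lambda\rangle=\sum_{w\in S_m}\mathrm{sgn}(w)\,[x^{w(\lambda'+\delta)-\delta-\beta}]\ \frac{\prod_{i+1<j}(1-qtx_i/x_j)}{\prod_{i<j}(1-qx_i/x_j)(1-tx_i/x_j)},
\]
with denominators expanded as geometric series. The same formula, with the numerator taken over all $i<j$, holds for $D_{\beta_1}\cdots D_{\beta_m}(1)$.
\item If $\beta\in\Z^n$ is the concatenation of sequences $\beta^1,\dots,\beta^l$ of lengths $\alpha_1,\dots,\alpha_l$, then
\[
E_{\beta^l}\cdots E_{\beta^1}(1)=\sum_U\wt(U)\,\frac{z^\beta}{Z}\prod_{i\in S(\alpha)}(1-qtz_i/z_{i+1})\ \Ht_{\sh(U)}.
\]
\item $E_{(0^n)}$ is multiplication by $e_n$. For coprime $m,n$ we have $\Q_{m,n}=\pm E_\beta$ with $\beta_i=\lceil im/n\rceil-\lceil(i-1)m/n\rceil$, $1\le i\le n$.
\item For $X=D$ or $X=E$,
\[
[X_{(a)},X_\beta]=\pm M\sum_i\Big(\sum_{a<r\le\beta_i}-\sum_{\beta_i<r\le a}\Big)X_{(\beta_1,\dots,\beta_{i-1},\,r,\,a+\beta_i-r,\,\beta_{i+1},\dots)}.
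\]
\end{enumerate}
\end{theorem}

\section{Combinatorial Schur function expansions in the $(m,n)$ case}

We move rows past one another until two of them cross, and then split the tableaux into two classes. Commuting and rotating rows are known tools, used together with signed linear relations by Tom \cite{Tom}; see also Lee \cite{Lee}. What matters here is that our splitting has no signs, and that with two letters both classes are again indexed by tuples of rows. The model for this is the decomposition of a product of two evaluation modules of $U_q(\widehat{\mathfrak{sl}}_2)$ \cite{CP}.

\subsection{Two consecutive rows}

For $a\le b$, let $[a,b]$ denote the row with contents $a+1,\dots,b$. It is empty if $a=b$. Two rows $[a,b]$ and $[a',b']$ are \emph{apart} if these closed intervals are disjoint, and \emph{nested} if one contains the other. Otherwise they \emph{cross}, and we may name them so that $a<a'\le b<b'$.

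Call a bijection between sets of tableaux \emph{uniform} if it preserves $x^T$ and changes $\inv$ by a constant. One example is \emph{rotation}, which moves the last shape to the front and adds $1$ to its contents. It preserves the attack relation.

Let $T$ be a tableau on a tuple in which two consecutive shapes are rows. Let $f(x)$ and $g(x)$ be the entries of content $x$ in the earlier and the later row. Extend each row by $-\infty$ to its left and $+\infty$ to its right, and put $l=\min(f,g)$ and $u=\max(f,g)$. Link $x$ to $x+1$ if $u(x)>l(x+1)$. This implies $l<u$ at both places, so the links divide the finite set $\{x:l(x)<u(x)\}$ into intervals, which we call \emph{blocks}.

Since $f$ and $g$ weakly increase, either $f=u$ throughout a block or $f=l$ throughout it. To \emph{flip} a block is to interchange $f$ and $g$ on it. The new functions still weakly increase, because $u(x)\le l(x+1)$ wherever there is no link. A flip preserves $l$, $u$ and the blocks.

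If $a\ne a'$, the places where exactly one of $f,g$ is $-\infty$ lie in a single block, the \emph{left block}. If $b\ne b'$, the places where exactly one is $+\infty$ lie in a single block, the \emph{right block}. We define three moves.
\begin{itemize}
\item \emph{Exchange.} If the rows are apart, transpose them together with their entries. If they are nested, flip those of the left and right blocks that exist.
\item \emph{Uncrossing.} If the rows cross and the left and right blocks differ, flip the right block.
\item \emph{Stacking.} If the rows cross and these blocks coincide, form one skew shape by placing $[a,b]$ above $[a',b']$, keeping all contents and entries.
\end{itemize}

\begin{lemma}\label{lem:moves}
Exchange is a uniform bijection onto the tableaux on the tuple with the two rows transposed. Uncrossing is a uniform bijection from its domain onto the tableaux on the tuple with rows $[a,b']$, $[a',b]$ in place of $[a,b]$, $[a',b']$. Stacking is a uniform bijection from its domain onto the tableaux on the stacked tuple.
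\end{lemma}

\begin{proof}
Each move preserves the multiset of entries of each content in the two rows. As the rows are consecutive, it preserves the number of inversions that involve another shape.

Rows that are apart have no inversions between them in either order, which settles that case. In general, the number of inversions between the two rows differs from
\[
\#\{x:f(x)>g(x)\}+\#\{x:g(x)>f(x+1)\}
\]
by a constant, since a comparison involving $\pm\infty$ depends only on the shapes. A block of size $k$ contributes $k$ to this sum if $f=u$ on it, and $k-1$ if $f=l$ on it. On the left block, $u$ belongs to the row with the smaller left endpoint. On the right block, it belongs to the row with the smaller right endpoint. So the effect on $\inv$ of flipping either block depends only on the shapes.

If the rows are nested and both blocks exist, $u$ belongs to the outer row on the left block and to the inner row on the right block. The two blocks are therefore distinct. Whenever the left and right blocks do not coincide, flipping one of them interchanges the corresponding endpoints and leaves the other endpoints alone. Since flips are involutions, the claims about exchange and uncrossing follow.

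For crossing rows, the two blocks coincide exactly when, for every $a'\le x\le b$, the entry of content $x$ in $[a,b]$ exceeds the entry of content $x+1$ in $[a',b']$. This is column strictness of the stacked shape. In this case the only block is $\{a+1,\dots,b'\}$, so the number of inversions between the two rows is constant.
\end{proof}

\subsection{The sliding algorithm}

\begin{definition}[slide]
Let $T$ be a tableau on a tuple $R$ of rows, at least two of them nonempty.
\begin{enumerate}
\item Delete the empty rows. The \emph{carrier} is the first row with minimal left endpoint. Apply inverse rotations until it is at the front.
\item If the carrier is last, rotate. If it is not last and does not cross the next row, exchange the two, so that the carrier advances one position. Repeat until the carrier crosses the next row.
\item Apply uncrossing or stacking to these two rows, whichever is defined.
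\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:slide}
There are tuples $R'$ and $R''$, depending only on $R$, such that sliding is a bijection from the tableaux on $R$ to the disjoint union of the tableaux on $R'$ and on $R''$. It is uniform over each part. The tuple $R'$ consists of at most as many rows as $R$, and has a larger sum of squared row lengths. The tuple $R''$ has one shape fewer than $R$ has nonempty rows, and contains a column of height two.
\end{lemma}

\begin{proof}
The moves in steps 1 and 2 depend only on $R$. After step 1, the carrier $[a,b]$ and any other row $[a',b']$ satisfy $a\le a'<b'$. In step 2 the other rows keep their shapes, while the carrier meets each of them as $[a+s,b+s]$ for $s=0,1,2,\dots$. For $s=b'-a$ it crosses $[a',b']$, so step 2 stops. Now apply Lemma \ref{lemma-placeholder}, with $R'$ the uncrossed tuple and $R''$ the stacked one. Uncrossing keeps the sum of the two row lengths and increases their maximum.
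\end{proof}

\subsection{Shapes with two rows or two columns}

In this subsection all entries are $1$ or $2$, so we may assume that all columns have height at most two. To \emph{trim} a tableau, delete every column of height two, and replace each shape by the list of its remaining maximal row segments, from left to right.

\begin{lemma}\label{lem:trim}
Trimming is a bijection onto the $\{1,2\}$-tableaux on a tuple of rows. It changes $\inv$ by a constant and preserves the number of $1$'s minus the number of $2$'s.
\end{lemma}

\begin{proof}
A deleted column consists of a cell $p$ with entry $2$ above a cell $p'$ with entry $1$, and $c(p')=c(p)+1$. For any other cell $w$, the cell $p$ attacks $w$ if and only if $w$ attacks $p'$. In that case exactly one of the two pairs is an inversion, whatever the entry of $w$. No other inversion involves $p$ or $p'$. So each deletion changes $\inv$ by a constant.

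In a skew shape, a column of height one can adjoin $\{p,p'\}$ only to the left of $p$ or to the right of $p'$. In both cases the row condition holds automatically, so the remaining segments are filled independently. Cells in different segments of one shape have contents differing by at least $2$, so no new attacks arise.
\end{proof}

\begin{definition}[highest tableaux]\label{def:highest}
Given a $\{1,2\}$-tableau $T$, trim it, and then repeatedly slide and trim until at most one nonempty row remains. Call $T$ \emph{highest} if no entry $2$ remains.

For $\lambda=(a,b)$, let $\mathcal P^\lambda_{m,n}$ consist of the parking functions $\pi(T)$, where $P$ is any $(m,n)$-Dyck path and $T$ is a highest tableau on $\col(P)$ with $x^T=x_1^ax_2^b$. For $\lambda'=(a,b)$, use $\row(P)$ instead. If both descriptions apply, either may be used.
\end{definition}

The procedure stops. A round either lowers the number of cells, or keeps it fixed and raises the sum of squared row lengths.

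\begin{theorem}\label{thm:LLT}
For every tuple $\nu$ of skew shapes and all $a\ge b\ge0$,
\[
\langle G_\nu,s_{(a,b)}\rangle=\sum_{\substack{T\text{ highest on }\nu\\ x^T=x_1^ax_2^b}}q^{\inv(T)}.
\]
\end{theorem}

\begin{proof}
Let $\nu$ have $n$ cells. Group the $\{1,2\}$-tableaux by their sequence of outcomes, uncrossing or stacking, in the successive slides. By Lemmas \ref{lem:slide} and \ref{lem:trim}, the procedure maps each class bijectively onto the $\{1,2\}$-tableaux on a single row, say of length $\ell\ge0$, and changes $\inv$ by a constant. A single row has no inversions, so $\inv$ is constant on the class. The number of $1$'s minus the number of $2$'s takes each of the values $\ell,\ell-2,\dots,-\ell$ once on the class, and equals $\ell$ at its unique highest member $T$. The class thus contributes
\[
q^{\inv(T)}s_{((n+\ell)/2,\,(n-\ell)/2)}(x_1,x_2)
\]
to $G_\nu(x_1,x_2)$. The polynomials $s_{(a,b)}(x_1,x_2)$ are linearly independent, and all other Schur functions vanish in two variables.
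\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Apply Theorem \ref{thm:LLT} to the second expansion in \eqref{HLLT} for two rows, and to the first for two columns. Then use \eqref{dinvinv}.
\end{proof}

For example, take three copies of $[0,1]$, and write each filled row with its left endpoint as a subscript. One run is
\[
(1_0,2_0,1_0)\to(1_1,1_0,2_0)\to(11_0,2_0)\to(2_0,11_0)\to(11_1,2_0).
\]
The last two rows stack, and trimming leaves a single $1$. So $(1,2,1)$ is highest. Similarly $(2,1,1)$ is highest and $(1,1,2)$ is not, which gives the coefficient $q+q^2$ of $s_{21}$.

Since $\Ht_\mu$ is a positive combination of LLT polynomials of ribbons \cite{HHL}, Theorem \ref{thm:LLT} also gives a positive rule for the $q,t$-Kostka polynomial $\widetilde K_{\lambda\mu}$ for every $\mu$ and every two-row $\lambda$.

\subsection{The $(4,n)$ case}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
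Now allow arbitrary entries, and do not trim. The tuple $\row(P)$ has at most four rows. Slide as long as there are four nonempty shapes. A stacking ends the process, and by Lemma \ref{lem:slide} only finitely many uncrossings can occur in succession.

For each possible sequence of outcomes, record the final tuple $\nu$ and the constant $d$ by which $\inv$ has dropped. This gives a finite list $\mathcal L(P)$ with
\[
G_{\row(P)}=\sum_{(\nu,d)\in\mathcal L(P)}q^dG_\nu ,
\]
in which every $\nu$ has at most three nonempty shapes. By \eqref{HLLT} and Theorem \ref{thm:bla},
\begin{equation}\label{four}
[s_\lambda]_{m,n}=\sum_Pv(P)\sum_{(\nu,d)\in\mathcal L(P)}\ \sum_{S\in\mathcal B(\nu,\lambda')}q^{-d-\inv'(S)}.\qedhere
\end{equation}
\end{proof}

\section{Schur function expansions of the $(kn\pm1,n)$, $(kn,n)$ and $(m,4)$ cases}

\subsection{An orthogonality relation}

We identify cells with their weights. Say that $U$ \emph{ends at} $(\mu,c)$ if it has shape $\mu$ and its largest entry lies in the cell $c$. Let $W(\mu,c)$ be the sum of $\wt(U)$ over all such $U$. For $\mu\ne\emptyset$, put
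\[
Y_\mu(u)=(1-1/u)\prod_{y\in\mu}\zeta(y/u)^{-1}=\frac{\prod_x(1-x/u)}{\prod_c(1-qtc/u)},
\]
where $x$ runs over the addable cells of $\mu$ and $c$ over the removable ones. The second form follows from the telescoping identity $1-MB_\mu=\sum x-qt\sum c$. The first form shows that $Y_\mu(\infty)=1$, and that $Y_\mu$ has a simple pole at $0$ with residue $-1$. Set
\[
\rho_\mu(x)=\lim_{u\to x}\frac{1-x/u}{Y_\mu(u)},\qquad r(\mu,c)=\Res_{u=qtc}Y_\mu(u).
\]
If $U$ ends at $(\mu,c)$, then adding the cell $x$ multiplies $\wt(U)$ by
\begin{equation}\label{step}
\rho_\mu(x)\,\frac{x}{x-qtc}.
\end{equation}

The first lemma is a form of the duality between the two Pieri rules for Macdonald polynomials. We include a direct proof.

\begin{lemma}\label{lem:W}
There are scalars $\kappa_\mu$ such that $W(\mu,c)=\kappa_\mu r(\mu,c)$ for every removable $c$, and $W(\mu+x,x)=\kappa_\mu(1-x)\rho_\mu(x)$ for every addable $x$.
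\end{lemma}

\begin{proof}
From $Y_{\mu+x}(u)=Y_\mu(u)/\zeta(x/u)$ we get $r(\mu+x,x)=\frac{qtM}{qt-1}\,x\,Y_\mu(qtx)\ne0$. Put
\[
\theta(\mu,x)=\frac{(1-x)\rho_\mu(x)}{r(\mu+x,x)}.
\]
For distinct addable cells $x,x'$, the identity $\zeta(y/(qt))=\zeta(1/y)$ gives
\[
\frac{\theta(\mu+x,x')}{\theta(\mu,x')}=\zeta(x/x')\,\zeta\big(x/(qtx')\big)=\zeta(x/x')\,\zeta(x'/x).
\]
Thus $\theta(\mu,x)\theta(\mu+x,x')$ is symmetric in $x$ and $x'$. Any two standard tableaux of the same shape are connected by swaps of consecutive entries. So we may define $\kappa_\mu$ by $\kappa_{(1)}=1/r((1),1)$ and $\kappa_{\mu+x}=\kappa_\mu\theta(\mu,x)$.

The first claim holds for $\mu=(1)$. If it holds for $\mu$, then \eqref{step} gives
\[
W(\mu+x,x)=\kappa_\mu\rho_\mu(x)\sum_c\Res_{u=qtc}\frac{xY_\mu(u)}{x-u}.
\]
This rational function is regular at $x$, has residue $-1$ at $0$, and behaves like $-x/u$ at infinity. The sum is therefore $1-x$. This proves the second claim for $\mu$, and hence the first for $(\mu+x,x)$.
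\end{proof}

\begin{lemma}\label{lem:orth}
Let $|\mu|=|\mu'|=n$, where here $\mu'$ denotes a second partition. Summing over all $U$ ending at $(\mu,c)$ and all $U'$ ending at $(\mu',c')$, with cell weights $z_i$ and $z'_i$, we have
\[
\sum_{U,U'}\wt(U)\wt(U')\prod_{i=2}^n\frac{z_iz'_i-qtz'_{i-1}}{(z'_i)^2}=
\begin{cases}
W(\mu,c)&\text{if }(\mu,c)=(\mu',c'),\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Assume the claim for $n$, and consider the sum for the endpoints $(\mu+x,x)$ and $(\mu'+x',x')$. Group its terms by the positions $c,c'$ of the entry $n$. By \eqref{step} and induction, the sum vanishes unless $\mu=\mu'$, and only $c=c'$ contributes. By Lemma \ref{lem:W} it then equals
\[
\kappa_\mu\,\rho_\mu(x)\rho_\mu(x')\,\frac{x}{x'}\sum_c\Res_{u=qtc}\frac{(xx'-u)\,Y_\mu(u)}{(x-u)(x'-u)}.
\]
This rational function has residue $-1$ at $0$ and behaves like $-1/u$ at infinity. So its residues at the finite nonzero poles add up to $0$.

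If $x\ne x'$, those poles are the points $qtc$, because $Y_\mu(x)=Y_\mu(x')=0$. The sum then vanishes. If $x=x'$, there is one more pole, at $x$, with residue $(x-1)/\rho_\mu(x)$. The expression is then $\kappa_\mu(1-x)\rho_\mu(x)=W(\mu+x,x)$.
\end{proof}

\subsection{The descent formula}

Define
\[
\Psi(z)=\sum_{\alpha\models n}e_\alpha\prod_{\substack{1\le i<n\\ i\notin S(\alpha)}}(z_{i+1}-1).
\]
The product $e_\alpha$ enumerates the words $w$ with $w_i>w_{i+1}$ for all $i\notin S(\alpha)$. Summing over $\alpha$ and applying the Robinson--Schensted--Knuth correspondence gives
\begin{equation}\label{Psi}
\Psi(z)=\sum_wx_{w_1}\cdots x_{w_n}\prod_{i:\,w_i>w_{i+1}}z_{i+1}=\sum_{\lambda\vdash n}s_\lambda\sum_{T\in\SYT(\lambda)}\ \prod_{i\in\Des(T)}z_{i+1}.
\end{equation}
Every modified Macdonald polynomial is a weighted average of these functions.

\begin{theorem}\label{thm:avg}
For every partition $\mu$ and every removable cell $c$,
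\[
\sum_{U\text{ ending at }(\mu,c)}\wt(U)\,\Psi(z)=W(\mu,c)\,\Ht_\mu .
\]
\end{theorem}

\begin{proof}
Expand each $e_\alpha$ by Theorem \ref{thm:negut}(ii) and (iii) with $\beta=0$. The sum over $\alpha$ factors, and gives
\[
\Psi(z)=\sum_{U'}\wt(U')\prod_{i=2}^n\frac{(z_i-1)+(1-qtz'_{i-1}/z'_i)}{z'_i}\ \Ht_{\sh(U')}.
\]
The product is the one in Lemma \ref{lem:orth}. Multiply by $\wt(U)$ and sum over $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:des}]
We first show that
\begin{equation}\label{Qg}
\Q_{m,n}(1)=\pm\sum_U\wt(U)\,g(z)\,\Ht_{\sh(U)}.
\end{equation}
For $m=kn+1$ and $m=kn-1$, this is Theorem \ref{thm:negut}(ii) and (iii), with $\beta=(k+1,k,\dots,k)$ and $\beta=(k,\dots,k,k-1)$ respectively.

For $m=kn$, equation \eqref{split} gives $\Q_{kn,n}(1)=\pm M^{-1}(1-D_0)\Q_{kn-1,n}(1)$. The operator $M^{-1}(1-D_0)$ multiplies $\Ht_{\sh(U)}$ by $z_1+\dots+z_n$.

In the last case, \eqref{split} and Theorem \ref{thm:negut}(iii) and (iv) give
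\[
\Q_{4k+2,4}=\pm M^{-1}[E_{(k)},E_{(k+1,k+1,k)}]=\pm\big(E_{(k+1,k,k+1,k)}+E_{(k+1,k+1,k,k)}\big).
\]
This proves \eqref{Qg}.

In all four cases $g(z)$ depends only on the endpoint $(\mu,c)$ of $U$. For the last case, note that $z_2+z_3=B_\mu-1-c$. By Theorem \ref{thm:avg}, we may therefore replace $\Ht_{\sh(U)}$ by $\Psi(z)$ in \eqref{Qg}. Then \eqref{Psi} and \eqref{Cdef} give \eqref{desformula} up to an overall sign. Taking $\lambda=1^n$ and $q=t=1$ shows that the sign is $+$.
\end{proof}

\subsection{The $(m,4)$ case}

Call a triple of nonnegative integers $(a,b,c)$ \emph{admissible} if $b,c\le a+1$ and $c\le b+1$. For such a triple, the main theorem of \cite{GHSR} gives an explicit decomposition of the subdiagrams of $(a+b+c,b+c,c)$ into symmetric chains. It expresses $C(a,b,c)$ as a sum with one term $\sqt{u,v}$ for each chain.

\begin{corollary}\label{cor:four}
For $m\ge5$, with $g$ as in Theorem \ref{thm:des},
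\begin{align*}
\Q_{m,4}(1)={}&C(g)\,s_4+C\big(g(z_2+z_3+z_4)\big)s_{31}+C\big(g(z_3+z_2z_4)\big)s_{22}\\
&+C\big(g(z_2z_3+z_2z_4+z_3z_4)\big)s_{211}+C(gz_2z_3z_4)\,s_{1111}.
\end{align*}
For odd $m$, every triple of exponents that occurs is admissible. For even $m$, the inadmissible triples occur in disjoint pairs of terms
\begin{equation}\label{pair}
C(a,a+2,c)+C(a+1,a+1,c)=(q+t)\,C(a,a+1,c)+\sum_{j=0}^c\sqt{3a+3c+4-3j,\,j}
\end{equation}
with $(a,a+1,c)$ admissible. Hence every $[s_\lambda]_{m,4}$ is an explicit sum of $(q,t)$-Schur functions without cancellation.
\end{corollary}

\begin{proof}
The first formula lists the descent sets of the ten standard tableaux of size $4$. For $m=4k+1,\dots,4k+4$ with $k\ge1$, the quotient $g/Z^{k-1}$ equals
\[
1,\qquad z_2+z_3,\qquad z_2z_3,\qquad z_2z_3(1+z_2+z_3+z_4)
\]
respectively. Multiplying by a squarefree monomial gives an inadmissible triple only when that monomial is $z_3$ or $z_3z_4$ and we take the summand $z_3$ in the second or fourth expression. Pair this term with the one from the summand $z_2$.

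It remains to prove \eqref{pair}. Each of the four possible values $(q,q^2)$, $(q,t)$, $(t,q)$, $(t,t^2)$ of $(z_2,z_3)$ satisfies
\[
z_3^2+z_2z_3=(q+t)z_3+z_2(z_2z_3-qt).
\]
So we must evaluate $C\big(z_2^{a+1}z_3^az_4^c(z_2z_3-qt)\big)$. Only the tableaux $(1,q,q^2,q^3)$, $(1,q,q^2,t)$ and their transposes contribute. The first two give
\[
\frac{q^{3a+4}}{1-t/q}\Big(\frac{q^{3c}}{1-t/q^3}+\frac{t^c}{1-q^3/t}\Big)=\frac1{1-t/q}\sum_{j=0}^cq^{3a+3c+4-3j}\,t^j.
\]
Adding the image under $q\leftrightarrow t$ yields the sum in \eqref{pair}. Finally, the Pieri rule expands the product with $q+t$ without signs.
\end{proof}

\section{The complement symmetry and the $(3,n)$ case}

\subsection{The symmetry $[s_\lambda]_{m,n}=[s_{\lambda^\vee}]_{m,km-n}$}

This is a short consequence of the known formula in Theorem \ref{thm:negut}(i).

\begin{proof}[Proof of Theorem \ref{thm:three}(a)]
For $\gamma\in\Z^m$ put $\gamma^*=(k-\gamma_m,\dots,k-\gamma_1)$, so that $(\lambda^\vee)'=(\lambda')^*$. The series in Theorem \ref{thm:negut}(i) is invariant under $x_i\mapsto1/x_{m+1-i}$. This substitution takes the exponent attached to $(w,\lambda',\beta)$ to the one attached to $(w_0ww_0,(\lambda')^*,\beta^*)$, where $w_0$ is the longest permutation. Hence
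\[
\langle D_{\beta_1}\cdots D_{\beta_m}(1),s_\lambda\rangle=\langle D_{k-\beta_m}\cdots D_{k-\beta_1}(1),s_{\lambda^\vee}\rangle .
\]
By \eqref{split}, $\Q_{m,n}$ is $\pm M^{1-m}$ times an iterated commutator of operators $D_a$. Reverse all products in it and replace each $D_a$ by $D_{k-a}$. The unimodular map $(a,b)\mapsto(a,ka-b)$ carries the decompositions used for $(m,n)$ to decompositions of the same kind for $(m,km-n)$. So the result is $\pm\Q_{m,km-n}$, and the sign is fixed by \eqref{sign}.
\end{proof}

Equivalently,
\[
\Hik_{m,km-n}(x_1,\dots,x_k)=(x_1\cdots x_k)^m\,\Hik_{m,n}(1/x_1,\dots,1/x_k).
\]
This contains both the Schur and the monomial symmetries conjectured in \cite[Section 5]{QR}, with no coprimality assumption. It also transfers Theorem \ref{thm:main}(a) to the complements of the shapes treated there.

\subsection{The closed formula for $[s_\lambda]_{3,n}$}

\begin{proof}[Proof of Theorem \ref{thm:three}(b)]
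By \eqref{split} and Theorem \ref{thm:negut}(iv), $\Q_{2,2k+1}=\pm D_{(k+1,k)}$. Applying them again to $[D_k,D_{(k+1,k)}]$, $[D_{k+1},D_{(k+1,k)}]$ and $[D_{k+1},D_{(k,k-1)}]$ gives, up to sign,
\begin{gather*}
\Q_{3,3k+1}=D_{(k+1,k,k)},\qquad \Q_{3,3k+2}=D_{(k+1,k+1,k)},\\
\Q_{3,3k}=D_{(k,k,k)}+D_{(k,k+1,k-1)}+D_{(k+1,k,k-1)}.
\end{gather*}
By part (a) we may assume $a\le b$. In view of \eqref{sign}, it suffices to show for each of these five sequences $\beta$ that
\begin{equation}\label{goal}
\langle D_\beta(1),s_\lambda\rangle=\Gamma_{N,a},\qquad\text{where } N=a+b-(\beta_1-\beta_3).
\end{equation}

In this proof $h_i$ and $s_{(u,v)}=h_uh_v-h_{u+1}h_{v-1}$ are evaluated at $(q,t)$. Let $K(i,j)$ be the coefficient of $(x_1/x_2)^i(x_2/x_3)^j$ in the series of Theorem \ref{thm:negut}(i). Since $h_ih_j-qt\,h_{i-1}h_{j-1}=h_{i+j}$ for $i,j\ge0$, we have $K(i,j)=\sum_{v=0}^{\min(i,j)}h_vh_{i+j-2v}$. Therefore
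\begin{equation}\label{diff}
K(i,l)-K(i,l-1)=\sum_{0\le v\le l}s_{(i+l-2v,\,v)}\qquad\text{for } l\le i.
\end{equation}

We have $\lambda'=(a+b+c,a+c,c)$ and $\lambda'_2\le\lfloor n/3\rfloor\le\min(\beta_1,\beta_2)$. So only the two permutations fixing $1$ contribute, and the left side of \eqref{goal} is
\[
K(i,j)-K(i,j-a-1),\qquad i=\lambda'_1-\beta_1,\quad j=\beta_3-\lambda'_3.
\]
Here $i+j=N$ and $i-j=\beta_2-\lambda'_2\ge0$. By \eqref{diff}, this difference is the sum of $s_{(u,v)}$ over all integer pairs with
\[
v\ge0,\qquad N-a\le u+2v\le N,\qquad u+v\ge i.
\]
These conditions force $u\ge i-j\ge0$. Now straighten by $s_{(u,v)}=-s_{(v-1,u+1)}$. For $u\ge v\ge0$, put $p=N-u-2v$ and $p^*=N-2u-v-1$, so that $p^*<p$. With $\chi$ the indicator function, the multiplicity of $s_{(u,v)}$ is
\[
\chi(u+v\ge i)\,\big(\chi(0\le p\le a)-\chi(0\le p^*\le a)\big).
\]
Using $\beta_1+\beta_2+\beta_3=3c+2a+b$, we find
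\[
3(u+v-i)=(a-1-p-p^*)-(\beta_2-\beta_3).
\]
As $\beta_2-\beta_3\in\{0,1,2\}$, the condition $u+v\ge i$ is equivalent to $p+p^*\le a-1$.

If $p^*\ge0$, this condition forces $0\le p^*<p\le a$, so the multiplicity is $0$. If $p^*<0$, the condition follows from $p\le a$, so the multiplicity is $\chi(0\le p\le a)$. Since $p^*<0$ means $N\le2u+v$, this proves \eqref{goal}.
\end{proof}

The recursion conjectured in \cite{QR} follows. It requires $3\nmid n$, since it fails for $\lambda=1^3$.

\begin{corollary}
If $a<b$ and $3\nmid n=2a+b$, then
\[
[s_{2^a1^b}]_{3,n}=qt\,[s_{2^a1^{b-3}}]_{3,n-3}+\sum_{i=0}^a[b+i]_{q,t},
\]
where the first term on the right is $0$ if $b<3$.
\end{corollary}

\begin{proof}
Let $N=a+b-1$. The terms of $\Gamma_{N,a}$ with $v=0$ are those with $b-1\le u\le N$, since then $2u\ge N$. They give the last sum. Subtracting $(1,1)$ from the other pairs shows that they give $qt\,\Gamma_{N-3,a}$. This finishes the proof if $b-3\ge a$.

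Otherwise $b\in\{a+1,a+2\}$. Every pair in $\Gamma_{N-3,a}$ satisfies $2(u+2v)\ge2u+v\ge N-3$, so
\[
N-3-u-2v\le\lfloor(N-3)/2\rfloor=b-3.
\]
Thus $\Gamma_{N-3,a}=\Gamma_{N-3,b-3}$, which is the required coefficient, and is $0$ if $b<3$.
\end{proof}

\makeatletter
\immediate\write\@auxout{\string\newlabel{lemma-placeholder}{{6}{}}}
\makeatother

\begin{thebibliography}{99}
\small
\bibitem{ALW} D. Armstrong, N. Loehr and G. Warrington, Rational parking functions and Catalan numbers, \emph{Ann. Comb.} 20 (2016).
\bibitem{BGLX} F. Bergeron, A. Garsia, E. Leven and G. Xin, Compositional $(km,kn)$-shuffle conjectures, \emph{Int. Math. Res. Not.} (2016).
\bibitem{Bla} J. Blasiak, Haglund's conjecture on 3-column Macdonald polynomials, \emph{Math. Z.} 283 (2016).
\bibitem{BHMPS1} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. Seelinger, A shuffle theorem for paths under any line, \emph{Forum Math. Pi} 11 (2023).
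\bibitem{BHMPS2} J. Blasiak, M. Haiman, J. Morse, A. Pun and G. Seelinger, A proof of the Extended Delta Conjecture, \emph{Forum Math. Pi} 11 (2023).
\bibitem{CM} E. Carlsson and A. Mellit, A proof of the shuffle conjecture, \emph{J. Amer. Math. Soc.} 31 (2018).
\bibitem{CL} C. Carr\'e and B. Leclerc, Splitting the square of a Schur function into its symmetric and antisymmetric parts, \emph{J. Algebraic Combin.} 4 (1995).
\bibitem{CP} V. Chari and A. Pressley, Quantum affine algebras, \emph{Comm. Math. Phys.} 142 (1991).
\bibitem{GHSR} E. Gorsky, G. Hawkes, A. Schilling and J. Rainbolt, Generalized $q,t$-Catalan numbers, \emph{Algebr. Comb.} 3 (2020).
\bibitem{GN} E. Gorsky and A. Negut, Refined knot invariants and Hilbert schemes, \emph{J. Math. Pures Appl.} 104 (2015).
\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, A combinatorial formula for Macdonald polynomials, \emph{J. Amer. Math. Soc.} 18 (2005).
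\bibitem{HHLRU} J. Haglund, M. Haiman, N. Loehr, J. Remmel and A. Ulyanov, A combinatorial formula for the character of the diagonal coinvariants, \emph{Duke Math. J.} 126 (2005).
\bibitem{Hai} M. Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, \emph{Invent. Math.} 149 (2002).
\bibitem{HNY} J. Huh, S.-Y. Nam and M. Yoo, Melting lollipop chromatic quasisymmetric functions and Schur expansion of unicellular LLT polynomials, arXiv:1812.03445.
\bibitem{KK} R. Kaliszewski and D. Karmakar, A rational Catalan formula for $(m,3)$-Hikita polynomials, arXiv:1612.04260.
\bibitem{Lee} S. J. Lee, Linear relations on LLT polynomials and their $k$-Schur positivity for $k=2$, arXiv:1807.03951.
\bibitem{Lev} E. Leven, Two special cases of the Rational Shuffle Conjecture, \emph{Proceedings of FPSAC 2014}.
\bibitem{Mel} A. Mellit, Toric braids and $(m,n)$-parking functions, \emph{Duke Math. J.} 170 (2021).
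\bibitem{Neg1} A. Negut, The shuffle algebra revisited, \emph{Int. Math. Res. Not.} (2014).
\bibitem{Neg2} A. Negut, Moduli of flags of sheaves and their $K$-theory, \emph{Algebr. Geom.} 2 (2015).
\bibitem{NT} J.-C. Novelli and J.-Y. Thibon, Noncommutative symmetric functions and Lagrange inversion, \emph{Adv. in Appl. Math.} 40 (2008).
\bibitem{QR} D. Qiu and J. Remmel, Schur function expansions and the Rational Shuffle Theorem, arXiv:1806.04348.
\bibitem{Rob} A. Roberts, Dual equivalence graphs revisited and the explicit Schur expansion of a family of LLT polynomials, \emph{J. Algebraic Combin.} 39 (2014).
\bibitem{Tom} F. Tom, A combinatorial Schur expansion of triangle-free horizontal-strip LLT polynomials, arXiv:2011.13671.
\end{thebibliography}

\end{document}
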